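# The optimal integer for symmetrizing group cocycles and k-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Staic lifted the first k-invariant of a space to the symmetric cohomology group $HS^3(\pi_1,\pi_2)$, provided $\pi_1$ has no elements of order 2 or 3. We treat all groups and all degrees. The cokernel of $HS^n(G,A)\to H^n(G,A)$ is always killed by $e_n=n!/\lfloor n/2\rfloor!$, and the kernel by $e_{n-1}$. Both constants are optimal for every $n$, already for finite cyclic groups. We also determine the image exactly when $G$ has no subgroup of order $p^2\le n$ with $p$ prime. In degree three this covers all groups.

## 1. Introduction

Let $G$ be a group and $A$ a $G$-module. The equivariant functions $G^{n+1}\to A$ compute $H^n(G,A)$. The skew-symmetric ones form a subcomplex, whose cohomology is Staic's symmetric cohomology $HS^n(G,A)$ ([S1]; see [P1, Lemma 3.5] for this description). Write
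$$\alpha^n:HS^n(G,A)\to H^n(G,A)$$
for the natural map, and call a class *symmetric* if it lies in the image.

The main theorem of [S1] concerns a space $M$ whose fundamental group has no elements of order 2 or 3. It produces an invariant in $HS^3(\pi_1M,\pi_2M)$ which, together with the module $\pi_2M$, determines the $\Delta$-group of $M$. Its image under $\alpha^3$ is the classical k-invariant [S2, Introduction]. The paper [S1] ends by asking whether $\alpha^n$ is injective for $n\ge3$.

### Previous results

* Staic [S2] proved that $\alpha^2$ is injective. By averaging over permutations, he proved that $\alpha^n$ is injective if $n!$ acts bijectively and $n+1$ acts injectively on $A$.
* M. Pirashvili [P1] split $HS^n=H^n_\lambda\oplus H^n_\delta$, where $H^n_\lambda$ is Zarelua's exterior cohomology, and compared $H_\lambda^*$ with $H^*$ by a spectral sequence. It shows that $H^n_\lambda\to H^n$ is bijective if $G$ has no element of prime order $\le n$, and injective if $G$ has none of prime order $<n$ (see [PP, Introduction]).
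* She obtained the exact sequence [P1, Corollary 4.4]
$$0\to HS^2(G,A)\to H^2(G,A)\to\prod_{|C|=2}H^2(C,A)\to HS^3(G,A)\to H^3(G,A),$$
where $C$ runs over subgroups of $G$. This determines $\ker\alpha^3$, which can be nonzero. For groups without involutions she found the images of $\alpha^3$ and $\alpha^4$. She also computed $H_\lambda^*$ for groups of prime order.
* In [P2] the image of $\alpha^3$ is described by sections of crossed modules. In [PP], $H^n_\lambda$ of a finite group is described for $n$ close to $|G|$.

For arbitrary $G$, $A$ and $n$, averaging shows that $(n+1)!$ kills the kernel and cokernel of $\alpha^n$. Multiplying exponents in Pirashvili's spectral sequence improves this to $n!$ for the cokernel and $(n-1)!$ for the kernel.

### New results

Let $L_G(r)$ be the least common multiple of the orders of the subgroups of $G$ of order at most $r$, with $L_G(r)=1$ for $r<1$. Put
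$$e_n(G)=L_G(n)\,L_G(n/3)\,L_G(n/5)\cdots,\qquad e_n=\frac{n!}{\lfloor n/2\rfloor!}.$$
Thus $e_1,e_2,\ldots=1,2,6,12,60,120,840,1680,\ldots$. Legendre's formula gives
$$v_p(e_n)=\#\{(i,a): i\ge1\text{ odd},\ a\ge1,\ ip^a\le n\}.\tag{1}$$
Hence **$e_n(G)$ divides $e_n$** for every $G$. Also, $e_n(G)=1$ exactly when $G$ has no element of prime order $\le n$.

**Theorem A.** Let $G$ be any group, $A$ any $G$-module and $n\ge1$.

1. There is a homomorphism $\sigma:H^n(G,A)\to HS^n(G,A)$, natural in $A$, with $\alpha^n\sigma=e_n(G)\cdot\mathrm{id}$. For $n=3$ it commutes with isomorphisms of pairs $(G,A)$.
2. The kernel of $\alpha^n$ is killed by $e_{n-1}(G)$.

**Theorem B.** Let $G$ be cyclic of order $N$, and let $n\ge1$.

1. For every $A$, the image of $\alpha^n$ is killed by $N/\gcd(N,e_n)$. If $H^n(G,A)\cong\mathbb Z/N$, as for the trivial module $\mathbb Z/N$, then the image is exactly $e_nH^n(G,A)$.
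2. If $N=e_n^2$, there is a finite module $A$ for which $\ker\alpha^n$ contains an element of order $e_{n-1}$.

So the least positive integers that kill $\operatorname{coker}\alpha^n$ and $\ker\alpha^n$ for all $(G,A)$ are exactly $e_n$ and $e_{n-1}$. In particular, Staic's question has a negative answer in every degree $n\ge3$.

For a subgroup $C\le G$, let $F^\bullet H^n(N_G(C),A)$ be the Lyndon–Hochschild–Serre filtration for $C\trianglelefteq N_G(C)$. The term $F^1$ is the kernel of restriction to $C$.

**Theorem C.** Suppose $G$ has no subgroup of order $p^2\le n$ with $p$ prime. Then $x\in H^n(G,A)$ is symmetric if and only if
$$\operatorname{res}x\in F^{\lfloor n/p\rfloor}H^n(N_G(C),A)$$
for every subgroup $C$ of prime order $p\le n$.

The hypothesis is vacuous for $n\le3$. Staic's theorem therefore extends as follows.

**Corollary D.** Let $M$ be a connected CW complex with $G=\pi_1M$ and k-invariant $k\in H^3(G,\pi_2M)$.

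1. The class $\sigma(k)\in HS^3(G,\pi_2M)$ is a homotopy invariant, defined with no hypothesis on $G$. It lifts $e_3(G)k$, where $e_3(G)$ divides $6$. If $G$ has no elements of order 2 or 3, it is Staic's invariant.
2. The class $k$ itself is symmetric if and only if it vanishes on every subgroup of order 2 or 3.
3. Let $n\ge3$ and suppose $\pi_iM=0$ for $1<i<n-1$. Then $e_n$ times the k-invariant in $H^n(G,\pi_{n-1}M)$ is symmetric. For every $n\ge3$ there is such an $M$, a closed manifold, for which no smaller positive multiple is symmetric.

By [S1, Proposition 4.1], part 2 says exactly when $k$ has a representative $a$ for which Staic's $T(G,\pi_2M,a)$ is a $\Delta$-group.

**Sources of ideas.** Like [P1], we start from Zarelua's resolution and the stabilizers of its basis elements. Bounding a degree by a product of cohomological exponents is in the spirit of Browder [Bw]. The value of $e_n$ was suggested by the coefficient $k!/(2k)!$ in Igusa's cocycle for powers of the Euler class [I, §1.4]. Lower bounds on exponents from central cyclic subgroups also appear in Leary [L]. The main new step is Proposition 5, where the obstructions in two consecutive dimensions are removed at the cost of a single factor.

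## 2. Reduction to a complex of finite subsets

Let $B=B(G)$ be the standard free resolution of $\mathbb Z$, with $B_j=\mathbb Z[G^{j+1}]$ and augmentation $\varepsilon$. Let $\Lambda=\Lambda(G)$ be its quotient with $\Lambda_j=\bigwedge^{j+1}\mathbb ZG$, and let $\pi:B\to\Lambda$ be the projection.

The complex $\Lambda$ is the oriented chain complex of the full simplex on the vertex set $G$. So it is a resolution of $\mathbb Z$, in general not projective. Elements of $\operatorname{Hom}_G(\Lambda,A)$ are called *alternating cochains*, and their cohomology is $H^*_\lambda(G,A)$.

### The degenerate summand

We use the following results of [P1, Lemmas 3.4 and 3.5, Theorem 3.9]. The quotient of $B$ by the skew-symmetry relations splits, as a complex of $G$-modules, into $\Lambda\oplus D$. Here $D$ is an acyclic complex of $\mathbb F_2$-vector spaces, with basis the finite multisets in $G$ that have a repeated element. Consequently
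$$HS^n=H^n_\lambda\oplus H^n_\delta,\qquad H^n_\delta=H^n\operatorname{Hom}_G(D,A).$$
Moreover, $H^n_\delta=0$ for $n\le4$.

**Lemma 1.** The group $H^n_\delta$ lies in $\ker\alpha^n$ and is killed by $e_{n-1}(G)$.

*Proof.* The map $B\to D$ is equivariantly null-homotopic, because $B$ is free and $D$ is acyclic. This gives the first claim, which is also noted in [PP].

For the second we may assume $n\ge5$. If $G$ has an involution, then $e_{n-1}(G)$ is even and we are done. Otherwise we contract $D$ equivariantly.

Write a basis element uniquely as $2\mu+\tau$, with $\mu$ a nonempty multiset and $\tau$ a possibly empty set. Then
$$\partial(2\mu+\tau)=\sum_{g\in\tau}\bigl(2\mu+(\tau\setminus\{g\})\bigr).$$
Let $h_g$ adjoin $g$ to $\tau$ if $g\notin\tau$, and give zero otherwise. Then $\partial h_g+h_g\partial=\mathrm{id}$.

The stabilizer $G_\mu$ acts freely on the support of $\mu$. So it is finite, and its order is odd. For orbit representatives $\mu_0$, put $O_{g\mu_0}=gG_{\mu_0}$. On the summand belonging to $\mu$, define $h=\sum_{g\in O_\mu}h_g$. This map is equivariant, and $\partial h+h\partial=\mathrm{id}$ because $|O_\mu|$ is odd. ∎

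In particular, a class is symmetric if and only if it has an alternating representative.

### An exact sequence

For a nonnegatively graded chain complex $K$ of $G$-modules, write $\mathbb E^q(K)=\mathbb E^q_G(K)$ for the hyper-Ext group $\operatorname{Ext}^q_{\mathbb ZG}(K,A)$. This functor inverts quasi-isomorphisms and takes short exact sequences to long exact sequences. On a module $Q$ placed in degree $j$ it gives $\operatorname{Ext}_G^{q-j}(Q,A)$. If $K$ is $\mathbb Z$-free, then $\mathbb E^q(K)=H^q\operatorname{Hom}_G(K\otimes B,A)$.

If $K$ has an augmentation $K\to\mathbb Z$ and $x\in H^q(G,A)$, we write $x|K\in\mathbb E^q(K)$ for the pullback of $x$.

Let $R$ be any resolution of $\mathbb Z$ by $G$-modules, and $R_{<d}$ its subcomplex in degrees $<d$. Put $Z_d=\partial R_d$ for $d\ge1$, and $Z_0=\mathbb Z$. The quotient $R/R_{<d}$ is quasi-isomorphic to $Z_d$ placed in degree $d$. This gives an exact sequence
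$$\mathbb E^{q-1}(R_{<d})\to\operatorname{Ext}_G^{q-d}(Z_d,A)\to H^q(G,A)\to\mathbb E^q(R_{<d}).\tag{2}$$
Up to sign, the middle map is the Yoneda product with the class $\beta_d\in H^d(G,Z_d)$ of the extension
$$0\to Z_d\to R_{d-1}\to\dots\to R_0\to\mathbb Z\to0.$$
For $R=\Lambda$, this class is represented up to sign by the alternating cocycle $\partial:\Lambda_d\to Z_d$. So it is symmetric.

### The complex $Y_n$

Let $Y_n=Y_n(G)$ be the order complex of the poset of nonempty subsets of $G$ with at most $n$ elements. Write $S(Y)$ for the simplicial chain complex of $Y$. Since $Y_n$ is the barycentric subdivision of the $(n-1)$-skeleton of the simplex on $G$, subdivision gives an equivariant, augmentation-preserving quasi-isomorphism
$$\mathrm{sd}:\Lambda_{<n}\to S(Y_n).$$

The stabilizer $H$ of a $j$-simplex $\tau_0\subsetneq\dots\subsetneq\tau_j$ acts freely on each $\tau_i$. So the numbers $|\tau_i|$ are distinct positive multiples of $|H|$, and
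$$|H|\le \frac n{j+1}.\tag{3}$$

**Lemma 2.** Let $n\ge1$.

1. A class $x\in H^n(G,A)$ is symmetric if and only if $x|S(Y_n)=0$.
2. The kernel of $H^n_\lambda\to H^n$ is a subquotient of $\mathbb E^{n-1}(S(Y_{n-1}))$.

*Proof.* Take $R=\Lambda$. The alternating $n$-cocycles are the elements of $\operatorname{Hom}_G(Z_n,A)$. So part 1 is (2) with $q=d=n$.

The group $H^n_\lambda$ is the cokernel of $\operatorname{Hom}_G(\Lambda_{n-1},A)\to\operatorname{Hom}_G(Z_n,A)$. The connecting map of $0\to Z_n\to\Lambda_{n-1}\to Z_{n-1}\to0$ therefore embeds it in $\operatorname{Ext}^1_G(Z_{n-1},A)$.

The class $\beta_n$ is the Yoneda product of this short exact sequence with $\beta_{n-1}$. Hence $H^n_\lambda\to H^n$ is, up to sign, this embedding followed by the middle map of (2) for $q=n$ and $d=n-1$. Part 2 follows from exactness. ∎

**Lemma 3.** Let $C$ be a finite normal subgroup of $G$, and put $W=G/C$ and $d=\lfloor n/|C|\rfloor$. If $x\in H^n(G,A)$ is symmetric, then $x|\Lambda(W)_{<d}=0$ in $\mathbb E_G^n(\Lambda(W)_{<d})$.

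*Proof.* Taking inverse images of subsets gives a simplicial $G$-map $Y_d(W)\to Y_n(G)$. Apply Lemma 2(1), and pull back along this map and $\mathrm{sd}$. ∎

## 3. Proof of Theorem A

The next lemma is a quick consequence of Tate duality, and we claim no novelty for it.

**Lemma 4.** Let $K\le H$ be finite groups and $j\ge1$. If $H_j(H,\mathbb Z)$ has an element of order $a$, then $|H|/a$ kills $H_{j+1}(K,\mathbb Z)$.

*Proof.* Let $u\in\hat H^{-j-1}(H,\mathbb Z)=H_j(H,\mathbb Z)$ have order $a$. The cup product
$$\hat H^{-j-1}(H,\mathbb Z)\times\hat H^{j+1}(H,\mathbb Z)\to\hat H^0(H,\mathbb Z)=\mathbb Z/|H|$$
is a perfect pairing [Br, VI.7]. So there is $u'$ with $uu'=|H|/a$. For $w\in\hat H^{-j-2}(K,\mathbb Z)=H_{j+1}(K,\mathbb Z)$ we obtain
$$(|H|/a)\,w=\operatorname{res}u\cdot(\operatorname{res}u'\cdot w)=0,$$
because $\operatorname{res}u'\cdot w\in\hat H^{-1}(K,\mathbb Z)=0$. ∎

**Proposition 5.** Let $Y$ be the order complex of a $G$-poset, with $\dim Y<n$. Suppose the stabilizer of each $j$-simplex is finite, of order dividing $\ell_j$. Put
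$$e=\prod_{0\le j<n,\ j\text{ even}}\ell_j.$$

1. There is a $G$-chain map $\varphi:S(Y)\to B$ with $\varepsilon\varphi=e\,\varepsilon$.
2. The integer $e$ kills $\mathbb E^q(S(Y))$ for all $q\ge n$.

*Proof.* (1) For a finite subgroup $H$, the complex $B$ is a free $\mathbb ZH$-resolution of $\mathbb Z$. The norm identifies its coinvariants with its invariants $B^H$. Hence
$$H_j(B^H)\cong H_j(H,\mathbb Z),\quad\text{and }\varepsilon\text{ is injective on }H_0(B^H).\tag{4}$$

Put $P_i=\ell_0\ell_2\cdots\ell_{2i}$. We construct an augmentation-preserving $G$-chain map $\psi:S(Y)\to B\otimes\mathbb Q$ such that
$$P_i\,\psi(S_j(Y))\subset B_j\quad\text{for }j\le2i+1.$$
Then $\varphi=e\psi$ is as required.

The stabilizer of a simplex fixes all its vertices. So it suffices to define $\psi$ on one simplex from each orbit, with a value fixed by the stabilizer.

*Dimensions 0 and 1.* For a vertex $c$ with stabilizer $H$, put $\psi(c)=|H|^{-1}\sum_{h\in H}(h)$. For an edge $c$ with stabilizer $K$, the chain $P_0\psi(\partial c)\in B_0^K$ has augmentation zero. By (4) it equals $\partial w$ for some $w\in B_1^K$. Put $\psi(c)=w/P_0$.

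*Dimension $2i$, with $i\ge1$.* Let $c$ have stabilizer $H$. Then $z=P_{i-1}\psi(\partial c)$ is a cycle in $B^H_{2i-1}$. Let $a_c$ be the order of its class in $H_{2i-1}(H,\mathbb Z)$. It divides $|H|$, and hence $\ell_{2i}$. Choose $w\in B_{2i}^H$ with $\partial w=a_cz$, and put
$$\psi(c)=\frac{w}{a_cP_{i-1}}.$$
Set $a_{gc}=a_c$ for $g\in G$.

*Dimension $2i+1$, with $i\ge1$.* Let $c$ have stabilizer $K$, and let $b$ be the exponent of $H_{2i}(K,\mathbb Z)$. Each facet $c'$ of $c$ has a stabilizer $H\supseteq K$, and $H_{2i-1}(H,\mathbb Z)$ has an element of order $a_{c'}$. By Lemma 4, $a_{c'}b$ divides $|H|$, and hence $\ell_{2i}$.

Thus $P_i/b$ is an integer multiple of $a_{c'}P_{i-1}$ for every facet $c'$. It follows that
$$z=(P_i/b)\,\psi(\partial c)$$
is an *integral* cycle in $B^K_{2i}$. By (4), $bz=\partial w$ for some $w\in B^K_{2i+1}$. Put $\psi(c)=w/P_i$. This completes the construction.

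(2) Write $S=S(Y)$. The Alexander–Whitney diagonal $S\to S\otimes S$ is equivariant, because $G$ preserves the order. Composing it with $1\otimes\varphi$ gives $\eta:S\to S\otimes B$. The quasi-isomorphism $\rho=1\otimes\varepsilon:S\otimes B\to S$ satisfies $\rho\eta=e\cdot\mathrm{id}$. Hence $\rho\circ(\eta\rho)=\rho\circ(e\cdot\mathrm{id})$.

Since $S\otimes B$ is a nonnegatively graded complex of free $\mathbb ZG$-modules and $\rho$ is a quasi-isomorphism, $\eta\rho$ is $G$-homotopic to $e\cdot\mathrm{id}$. So multiplication by $e$ on $\mathbb E^q(S)=H^q\operatorname{Hom}_G(S\otimes B,A)$ factors through $H^q\operatorname{Hom}_G(S,A)$. That group is zero for $q\ge n$. ∎

*Proof of Theorem A.* By (3), Proposition 5 applies to $Y_n$ with $\ell_j=L_G(n/(j+1))$, and then $e=e_n(G)$.

Applying it to $Y_{n-1}$ and using Lemma 2(2), we see that $e_{n-1}(G)$ kills the kernel of $H^n_\lambda\to H^n$. Together with Lemma 1, this proves part 2.

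For part 1, put $\theta=\varphi\circ\mathrm{sd}:\Lambda_{<n}\to B$. By exactness of $B$, it maps $\partial\Lambda_n$ into $\partial B_n$. A cocycle $f:B_n\to A$ factors as $\bar f\partial$, with $\bar f:\partial B_n\to A$. Define
$$\sigma[f]=[\bar f\,\theta\,\partial]\in H^n_\lambda(G,A)\subset HS^n(G,A).$$
If $f=g\partial$, then $\bar f\theta\partial$ is the coboundary of the alternating cochain $g\theta$. So $\sigma$ is a well-defined homomorphism, natural in $A$.

The map $\theta\pi:B_{<n}\to B$ extends to a $G$-chain map $\chi:B\to B$ lifting multiplication by $e$. Such a map is $G$-homotopic to $e\cdot\mathrm{id}$. Therefore
$$\alpha^n\sigma[f]=[\bar f\theta\pi\partial]=[f\chi]=e[f].$$

Finally let $n=3$, and let $\varphi,\varphi'$ both satisfy Proposition 5(1). They are $G$-homotopic. Indeed, the homotopy can be defined on vertices by (4). It extends to the other simplices because $B$ is exact and their stabilizers are trivial by (3).

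Thus $\theta-\theta'=\partial h+h\partial$ for an equivariant $h$. The two resulting cocycles differ by the coboundary of $fh:\Lambda_2\to A$. So $\sigma$ is independent of all choices, and hence commutes with isomorphisms. ∎

## 4. Proof of Theorem B

### The image

Restrictions of symmetric classes are symmetric, and a class of positive degree that vanishes on all Sylow subgroups is zero. So the first assertion of part 1 reduces to the following.

*Claim.* If $G$ is cyclic of order $p^r$, then every symmetric class $x\in H^n(G,A)$ with $n\ge1$ is killed by $p^u$, where $u=\max(0,r-v_p(e_n))$.

We use induction on $r$, for all $n$ and $A$ at once. If $r=0$ or $n<p$, the claim holds because $|G|$ kills $H^n(G,A)$.

Otherwise, let $C$ be the subgroup of order $p$, and put $W=G/C$ and $d=\lfloor n/p\rfloor\ge1$. Separating the pairs with $a=1$ in (1) gives
$$v_p(e_n)=\lceil d/2\rceil+v_p(e_d).\tag{5}$$

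Let $Q=\partial\Lambda_d(W)$, and let $\beta_d\in H^d(W,Q)$ be the class from Section 2. Apply (2) to $\Lambda(W)$, regarded as a resolution by $G$-modules. By Lemma 3, $x$ is the Yoneda product of some class with the inflation $\inf\beta_d\in H^d(G,Q)$. So it suffices to show that $p^u$ kills $\inf\beta_d$.

The class $\beta_d$ is symmetric. By induction it is killed by $p^s$, where $s=\max(0,r-1-v_p(e_d))$.

Compute with the periodic resolutions, using a generator $t$ of $G$ and its image in $W$. Both cochain complexes have $Q$ in every degree. Their differentials alternate between $t-1$ and the norm, and the norms satisfy $\nu_G=p\,\nu_W$ on $Q$. The maps $p^{\lfloor j/2\rfloor}\cdot\mathrm{pr}:\mathbb ZG\to\mathbb ZW$ in degree $j$ form a map of resolutions. Hence, if $y\in Q$ represents $\beta_d$, then $p^{\lfloor d/2\rfloor}y$ represents $\inf\beta_d$.

* If $d$ is even, then $p^sy\in\nu_WQ$. So $p^{s+1}y\in\nu_GQ$ is a coboundary for $G$.
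* If $d$ is odd, then $p^sy\in(t-1)Q$ is a coboundary for $G$.

In both cases $p^u\inf\beta_d=0$ provided $u\ge0$ and $u\ge s+1-\lceil d/2\rceil$. By (5),
$$s+1-\lceil d/2\rceil=\max\bigl(1-\lceil d/2\rceil,\ r-v_p(e_n)\bigr)\le u.$$
This proves the claim.

The elements of $\mathbb Z/N$ killed by $N/\gcd(N,e_n)$ are exactly the multiples of $e_n$. All multiples of $e_n$ are symmetric by Theorem A. This proves part 1.

### The kernel

We may assume $n\ge3$. Put $e=e_n$, so that $N=e^2$, and put $c=e_n/e_{n-1}$. Then $c=2$ for even $n$, and $c=n$ for odd $n$.

Let $L=\mathbb Z$ for even $n$, and let $L$ be the augmentation ideal of $\mathbb ZG$ for odd $n$. In both cases $H^n(G,L)\cong\mathbb Z/N$. Let $x$ be a generator. We take $A=L/eL$.

First, $c$ kills $\operatorname{Ext}^1_G(\Lambda_{n-1},L)$. By Shapiro's lemma, this group is a product of groups $H^1(H,L\otimes\mathbb Z_\omega)$. Here $H$ is the stabilizer of an $n$-element subset of $G$, and $\omega:H\to\{\pm1\}$ is its orientation character. Since $|H|$ divides $n$, this settles the odd case. In the even case, $H^1(H,\mathbb Z_\omega)$ is $0$ or $\mathbb Z/2$.

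By Theorem A, there is an alternating cocycle $f:\Lambda_n\to L$ representing $ex$. Its reduction modulo $e$ defines $\xi\in H^n_\lambda(G,A)$. We have $\alpha^n\xi=0$, since $e$ kills $A$.

Suppose $j\xi=0$. Then $jf$ reduces to $g\partial$ for some $G$-map $g:\Lambda_{n-1}\to A$. The obstruction to lifting $g$ to $L$ lies in $\operatorname{Ext}^1_G(\Lambda_{n-1},L)$. So $cg$ lifts to a $G$-map $\tilde g:\Lambda_{n-1}\to L$. As $L$ is torsion-free,
$$cjf-\tilde g\partial=ew$$
for an alternating cocycle $w:\Lambda_n\to L$.

By part 1, $[w]\in eH^n(G,L)$, so $e[w]=0$. Hence $cje\,x=0$. Since $x$ has order $e^2$, it follows that $e$ divides $cj$, that is, $e_{n-1}$ divides $j$. By Theorem A(2), the order of $\xi$ is exactly $e_{n-1}$. ∎

## 5. Proof of Theorem C

For a subgroup $C$ of prime order $p\le n$, put $\Gamma=N_G(C)$, $W=\Gamma/C$ and $d=\lfloor n/p\rfloor$. The Lyndon–Hochschild–Serre filtration comes from filtering $B(W)$ by degree. That is,
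$$F^dH^n(\Gamma,A)=\ker\bigl(H^n(\Gamma,A)\to\mathbb E^n_\Gamma(B(W)_{<d})\bigr).\tag{6}$$

**Necessity.** If $x$ is symmetric, so is its restriction to $\Gamma$. Apply Lemma 3 to $C\trianglelefteq\Gamma$, and pull back along $B(W)_{<d}\to\Lambda(W)_{<d}$.

**Sufficiency.** Put $Y=Y_n(G)$ and $y=x|S(Y)$. By Lemma 2 we must show that $y=0$. By Proposition 5, $y$ is killed by $e_n$, whose prime factors are at most $n$.

Fix a prime $p\le n$, and let $m$ be the largest divisor of $n!$ prime to $p$. It suffices to show that a power of $m$ kills $y$. Every simplex stabilizer $H$ has order at most $n$. By the hypothesis, $p^2$ does not divide $|H|$. So $|H|$ divides $pm$.

Consider the $G$-complex
$$T=\bigoplus_{|C|=p}S(Y^C),$$
where the sum runs over all subgroups of order $p$. Let $\iota:T\to S(Y)$ be the sum of the inclusions.

*Step 1: $m^d$ kills $\iota^*y$.* By Shapiro's lemma, $\mathbb E^n_G(T)$ is the product of the groups $\mathbb E^n_\Gamma(S(Y^C))$ over the conjugacy classes of $C$.

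The fixed complex $Y^C$ is the order complex of the nonempty $C$-invariant subsets of size at most $n$. So $\dim Y^C<d$. The group $W$ acts on it, with simplex stabilizers of order dividing $m$. Proposition 5(1) gives a $W$-chain map $S(Y^C)\to B(W)_{<d}$ that multiplies the augmentation by $m^{\lceil d/2\rceil}$. By (6) and the assumption on $x$, this integer kills $(\operatorname{res}x)|S(Y^C)$. These classes are the components of $\iota^*y$.

*Step 2: a power of $m$ kills the kernel of $\iota^*$ in degree $n$.* Call a module $Q$ *negligible* if $m$ kills $\operatorname{Ext}_G^i(Q,A)$ for all $i\ge1$. If a complex consists of negligible modules in degrees $0,\dots,q-1$, then $m^q$ kills its $\mathbb E^q$, as one sees by filtering by degree.

The complex $\operatorname{coker}\iota$ lies in degrees $<n$. Its terms are sums of modules $\mathbb Z[G/H]$ with $|H|$ dividing $m$. These are negligible, so $m^n$ kills $\mathbb E^n(\operatorname{coker}\iota)$.

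The complex $\ker\iota$ lies in degrees $<d\le n-1$. Its terms are sums of modules $\operatorname{Ind}_H^GR_H$, where $H$ is a simplex stabilizer of order divisible by $p$ and
$$R_H=\ker\bigl(\mathbb Z[\text{subgroups of order }p\text{ in }H]\to\mathbb Z\bigr).$$
Fix one such subgroup $C\le H$. It normalizes no other such subgroup $C'$, since otherwise $CC'$ would have order $p^2$. So $C$ freely permutes the basis $\{[C']-[C]:C'\neq C\}$ of $R_H$, and $R_H$ is a free $\mathbb ZC$-module.

By restriction and transfer, $[H:C]$ kills $\operatorname{Ext}^i_H(R_H,A)$ for $i\ge1$. This index divides $m$. So the terms of $\ker\iota$ are negligible, and $m^{n-1}$ kills $\mathbb E^{n-1}(\ker\iota)$.

Step 2 now follows from the exact sequences
$$\mathbb E^n(\operatorname{coker}\iota)\to\mathbb E^n(S(Y))\to\mathbb E^n(\operatorname{im}\iota),$$
$$\mathbb E^{n-1}(\ker\iota)\to\mathbb E^n(\operatorname{im}\iota)\to\mathbb E^n(T).$$
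Steps 1 and 2 together show that a power of $m$ kills $y$. ∎

## 6. Proof of Corollary D

(1) The triple $(\pi_1M,\pi_2M,k)$ is a homotopy invariant, and in degree three $\sigma$ commutes with isomorphisms. If $G$ has no elements of order 2 or 3, then $e_2(G)=e_3(G)=1$. By Theorem A, $\sigma(k)$ is then the unique lift of $k$, so it is Staic's class.

(2) This is Theorem C for $n=3$, since $\lfloor3/2\rfloor=\lfloor3/3\rfloor=1$.

(3) The first assertion follows from Theorem A. For the second, take $G=\mathbb Z/e_n$ and the trivial module $A=\mathbb Z/e_n$. Let $X$ be the two-stage Postnikov space with $\pi_1X=G$, $\pi_{n-1}X=A$, and k-invariant a generator of $H^n(G,A)\cong\mathbb Z/e_n$.

Its homotopy groups are finite, so $X$ has a model with finitely many cells in each dimension. Replace the $n$-skeleton by a homotopy equivalent finite $n$-dimensional polyhedron, and embed this in $\mathbb R^{2n+2}$. Let $M$ be the boundary of a regular neighbourhood. By general position, $M\to X$ is $n$-connected. So the closed manifold $M$ has the same homotopy groups below degree $n$ as $X$, and the same k-invariant.

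This k-invariant has order $e_n$, while by Theorem B(1) the only symmetric class in $H^n(G,A)$ is zero. ∎
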